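\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb Z}

\title[Signatures with prescribed Toledo invariant]
{On possible values of the signature of flat unitary bundles with prescribed Toledo invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs formed by the signature and the Toledo invariant of a flat $\UU(p,q)$-bundle over a compact oriented surface of any genus with $n\geq1$ boundary components. This refines the range of the signature, found by Kim--Pansu--Wan, and the range of the Toledo invariant, found by Burger--Iozzi--Wienhard. Block-diagonal representations realize every signature, but not every pair. We also determine the signatures of Zariski dense representations into $\SU(p,q)$, and show that those congruent to $n(p+q)$ modulo $2$ occur in every lattice.
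\end{abstract}

\maketitle

\section{Introduction}

A representation $\phi\colon\pi_1(\Sigma)\to\UU(p,q)$ of the fundamental group of a compact oriented surface has two basic numerical invariants. The signature $\sign(\phi)$ comes from the intersection form on twisted cohomology. The Toledo invariant $T(\Sigma,\phi)$ comes from the K\"ahler form of the symmetric space. We write $\tau(\phi):=-T(\Sigma,\phi)$, and also call this number the Toledo invariant.

On a closed surface, the index theorem gives $\sign(\phi)=2\tau(\phi)$ \cite{Lus,Mey}. For surfaces with boundary, Kim, Pansu and Wan \cite{KPW1}, continuing work of Atiyah \cite{Ati}, proved that
\begin{equation}\label{eq:formula}
\sign(\phi)=2\tau(\phi)+\rho(\phi),\qquad \rho(\phi):=\sum_j\rho(C_j),
\end{equation}
where the $C_j$ are the boundary holonomies and $\rho$ is a discontinuous class function on $\UU(p,q)$.

The range of each invariant is known. Let $\Sigma$ be connected, of genus $g$, with $n\geq1$ boundary components. Throughout, we assume and write
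\[
c:=2g-2+n\geq1,\qquad 1\leq p\leq q,\qquad N:=p+q,\qquad d:=q-p.
\]
Burger, Iozzi and Wienhard \cite{BIW} showed that $\tau$ fills the interval $[-pc,pc]$. Put
\[
B_r:=\begin{cases}r(n-2),&g=0,\\ \max\{0,nr-2\},&g\geq1,\end{cases}
\qquad M:=2pc+B_d.
\]
The main theorem of \cite{KPW3}, which completes \cite{KPW2}, says that the signature fills $[-M,M]_\Z$, where the subscript denotes the integer points of an interval. It also shows that representations into $\UU(1,1)^{\times p}\times\UU(d)$ give every value.

These results do not say how the two invariants constrain each other. It was observed in \cite{KPW2} that either one can be maximal without the other being so. Existence results for fixed boundary classes are available for $\mathrm{PSL}(2,\mathbb R)$ \cite{Mon,DT}, for generic elliptic classes in positive genus \cite{GLM}, and for certain compact components over punctured spheres \cite{TT}. The components of $\UU(p)$-representation spaces, where $\tau=0$, are related to the signature in \cite{Wan}.

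We determine the joint range completely. The cases excluded above pose no problem: $\tau$ vanishes on discs, on annuli and when $p=0$, and it is half the signature on closed surfaces. For $\tau\in[-pc,pc]$, let
\[
\mathscr S(\tau):=\{\sign(\phi)\mid \phi\in\Hom(\pi_1(\Sigma),\UU(p,q)),\ \tau(\phi)=\tau\}.
\]
Define
\[
L:=\begin{cases}\max\{nN-4,\,np\},&np\geq2,\\ \max\{N-3,\,1\},&np=1,\end{cases}
\qquad
\ell:=\begin{cases}2p,&(g,n)=(0,3),\\ 2\lfloor np/2\rfloor,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:main}
The sets $\mathscr S(\tau)$ are as follows.
\begin{enumerate}
\item If $|\tau|<pc$ and $2k<\tau<2k+2$ with $k\in\Z$, then
\[
\mathscr S(\tau)=[-M,M]\cap[4k+4-nN,\;4k+nN]_\Z.
\]
\item If $|\tau|<pc$ and $\tau$ is an even integer, then
\[
\mathscr S(\tau)=[-M,M]\cap[2\tau-L,\;2\tau+L]_\Z.
\]
\item $\mathscr S(pc)=[2pc-\ell-B_d,\;M]_\Z$ and $\mathscr S(-pc)=-\mathscr S(pc)$.
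\end{enumerate}
\end{theorem}

Thus the joint range is the product of the two known ranges with two staircase-shaped corners removed. The union of the $\mathscr S(\tau)$ is the interval of \cite{KPW3}. We use the theorem of \cite{KPW3} as an input and do not reprove it. Here are two consequences of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If $g\geq1$, the Toledo invariants of the representations of maximal signature $M$ fill exactly the interval $(p(2g-2),\,pc]$.
\item If $g\geq2$, $d\geq1$ and $0<\tau<1$, then $nN\in\mathscr S(\tau)$, but no representation into $\UU(p,p)\times\UU(d)$ has signature $nN$ and Toledo invariant $\tau$.
\end{enumerate}
\end{corollary}

Our second theorem strengthens the realization statement of \cite{KPW3} in another direction. It replaces the reducible examples by Zariski dense ones.

\begin{theorem}\label{thm:dense}
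Let $m\in[-M,M]_\Z$.
\begin{enumerate}
\item Suppose that $m\equiv nN\pmod 2$. For every lattice $\Gamma\subset\SU(p,q)$, there is an injective homomorphism $\pi_1(\Sigma)\to\Gamma$ with Zariski dense image and signature $m$.
\item There is a Zariski dense representation into $\SU(p,q)$ with signature $m$, except exactly in the following two cases:
\[
n=d=1\ \text{ and }\ m=\pm M;\qquad g=n=p=q=1\ \text{ and }\ m=\pm1.
\]
\end{enumerate}
\end{theorem}

For $p<q$, representations of maximal Toledo invariant are reducible \cite{BIW}. By contrast, unless $n=d=1$, the maximal signature is attained by a Zariski dense subgroup of any given lattice. The parity condition in (1) cannot be dropped in general: by Lemma~\ref{lem:identity}, all signatures are even in a cocompact lattice of $\SU(1,1)$.

The staircase comes from splitting the rho invariant into contributions of positive and of negative eigenvectors, each of which satisfies its own congruence. The larger task is to show that there are no further constraints. Direct sums of $\UU(1,1)$-blocks and compact blocks leave gaps. We fill them with a family of $\UU(2,2)$-representations, and with an extension of parabolic Higgs bundles which adds a negative line, keeps $\tau$ fixed, and shifts the signature by as much as $n$. Theorem~\ref{thm:dense} rests on Schottky-type families of constant signature, which meet every lattice by mixing.

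Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:bounds} proves the bounds. Section~\ref{sec:blocks} constructs the building blocks, and Section~\ref{sec:realization} assembles them. Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}.

\section{Background}\label{sec:background}

Let $(E,\Omega)$ be the Hermitian space of signature $(p,q)$. Let $\partial_1,\dots,\partial_n$ be the boundary generators in a standard presentation of $\pi_1(\Sigma)$, and put $C_j=\phi(\partial_j)$. We say that $\phi$ \emph{realizes} the pair $(\sign(\phi),\tau(\phi))$.

\subsection{The signature and the Toledo invariant}

Both invariants are additive under orthogonal sums. Both change sign under complex conjugation of $\phi$, and when $\Omega$ is replaced by $-\Omega$. The function $\tau$ is continuous, is additive under cutting along a separating curve, depends only on the projection to $\mathrm{PU}(p,q)$, and vanishes when the image is abelian or relatively compact \cite{BIW}.

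The signature is that of the Hermitian intersection form on $H^1(\Sigma,\partial\Sigma;\mathcal E_\phi)$, where $\mathcal E_\phi$ is the flat bundle. If $\phi$ has no nonzero invariant vector, this space has dimension $Nc$, and the radical of the form has dimension
\[
h_\partial(\phi):=\sum_j\dim\ker(C_j-I).
\]
This follows from duality and the exact sequence of the pair. In that case,
\begin{equation}\label{eq:dim}
|\sign(\phi)|\leq Nc-h_\partial(\phi).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{KPW3}}]\label{thm:KPW}
The signatures of representations into $\UU(p,q)$ form the set $[-M,M]_\Z$. Those of representations into $\UU(r,0)$ or $\UU(0,r)$ form the set $[-B_r,B_r]_\Z$.
\end{theorem}

\begin{theorem}[{\cite[Sections~1.2 and~1.3]{BIW}}]\label{thm:BIW}
If $|\tau(\phi)|=pc$, then $\phi$ is conjugate into $\UU(p,p)\times\UU(0,d)$. If moreover $d=0$, then for any finite-area hyperbolic structure on the interior of $\Sigma$ there is an equivariant map from $\partial\mathbb H^2$ to the set of Lagrangians of $E$ which sends distinct points to transverse Lagrangians. In rank one, the holonomy of any complete hyperbolic structure has $|\tau|=c$.
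\end{theorem}

\subsection{The boundary rho invariant}

Let $C\in\UU(p,q)$. We list only the eigenvalues $\lambda$ with $|\lambda|\geq1$, and write $\lambda=|\lambda|e^{2\pi i\theta_\lambda}$ with $0\leq\theta_\lambda<1$. If $|\lambda|=1$, let $(p_\lambda,q_\lambda)$ be the signature of $\Omega$ on the generalized eigenspace $E_\lambda$. If $|\lambda|>1$, put $p_\lambda=q_\lambda=\dim E_\lambda$. Then $\sum p_\lambda=p$ and $\sum q_\lambda=q$. By \cite[Theorem~2]{KPW1},
\begin{equation}\label{eq:rho}
\rho(C)=\rho(C|_{E_1})+\sum_{\lambda\neq1}(p_\lambda-q_\lambda)(1-2\theta_\lambda).
\end{equation}
By the same theorem, $E_1$ is an orthogonal sum of Jordan blocks. Those of odd size contribute $0$, and those of even size contribute $\pm1$. Hence $\rho(C|_{E_1})$ is an integer, and
\begin{equation}\label{eq:unip}
|\rho(C|_{E_1})|\leq\min\{p_1,q_1\}.
\end{equation}
If $C|_{E_1}=\exp X$ with $X$ nilpotent, then $-\rho(C|_{E_1})$ is the signature of the Hermitian form $\Omega(iX\cdot,\cdot)$ \cite[Lemma~6.8]{KPW3}.

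The points $e^{2\pi i\theta_\lambda}$, counted with multiplicities $p_\lambda$, depend continuously on $C$, and likewise with multiplicities $q_\lambda$. Indeed, under a small perturbation a unit eigenvalue splits into a cluster whose total generalized eigenspace has the same signature. In particular, $\rho$ is continuous where $1$ is not an eigenvalue. By \eqref{eq:formula}, the signature is locally constant on $\{h_\partial=0\}$.

\subsection{Parabolic Higgs bundles}

Identify the interior of $\Sigma$ with the complement of $D=P_1+\dots+P_n$ in a compact Riemann surface with canonical bundle $K$. We consider parabolic bundles $V,W$ of ranks $p,q$, with weights in $[0,1)$, and Higgs fields $\Phi$ with components
\[
\beta\colon W\to V\otimes K(D),\qquad\gamma\colon V\to W\otimes K(D).
\]
The field is \emph{strongly parabolic} if each residue maps the filtration step of weights $\geq\alpha$ into that of weights $>\alpha$, for all $\alpha$. We call $(V\oplus W,\Phi)$ \emph{stable} if its parabolic degree is zero and every proper nonzero $\Phi$-invariant subbundle has negative parabolic degree. We use the nonabelian Hodge correspondence in the following form, with the sign conventions of \cite[Proposition~5.2 and Remark~5.3]{KPW3}.

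\begin{theorem}[\cite{Sim,BGM}]\label{thm:NAH}
A stable Higgs bundle $(V\oplus W,\Phi)$ with nilpotent residues determines an irreducible representation $\phi$ into $\UU(p,q)$ with $\tau(\phi)=2\pardeg V$.
\begin{enumerate}
\item If $\Phi$ is strongly parabolic, then $C_j$ is conjugate to a diagonal element of $\UU(p)\times\UU(q)$. Its entries are the $e^{2\pi i\alpha}$, where $\alpha$ runs over the weights at $P_j$ of $V$ for the first factor and of $W$ for the second.
\item If all weights vanish, then $C_j$ is unipotent, with the Jordan type of the residue of $\Phi$ at $P_j$.
\end{enumerate}
\end{theorem}

\begin{definition}
A representation is \emph{of elliptic type} if it is an orthogonal sum of representations given by Theorem~\ref{thm:NAH}(1), each with $W\neq0$ and with all weights nonzero.
\end{definition}

\subsection{Deforming the boundary holonomy}

The following fact is standard.

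\begin{lemma}\label{lem:sub}
Let $G$ be $\UU(p,q)$ or $\SU(p,q)$, and let $\phi\colon\pi_1(\Sigma)\to G$ be irreducible. The map
\[
\Hom(\pi_1(\Sigma),G)\times G^n\longrightarrow\Bigl\{(C_j')\in G^n\Bigm|\prod\det C_j'=1\Bigr\}
\]
given by $(\psi,(h_j))\mapsto(h_j\psi(\partial_j)h_j^{-1})$ is a submersion at $(\phi,(I))$.
\end{lemma}

\begin{proof}
As a map to $G^n$, its differential has the same cokernel as $H^1(\Sigma;\mathfrak g)\to H^1(\partial\Sigma;\mathfrak g)$. This cokernel is $H^2(\Sigma,\partial\Sigma;\mathfrak g)\cong H^0(\Sigma;\mathfrak g)^*$. By Schur's lemma its dimension is that of the center of $\mathfrak g$, which is the codimension of the target in $G^n$.
\end{proof}

\section{Bounds at a fixed Toledo invariant}\label{sec:bounds}

In this section we prove the inclusions ``$\subset$'' of Theorem~\ref{thm:main}. Fix a representation $\phi$ realizing $(m,\tau)$.

\subsection{An integrality identity}

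For $C\in\UU(p,q)$, put
\[
x(C):=\sum_{\lambda\neq1}p_\lambda(1-\theta_\lambda),\quad
y(C):=\sum_{\lambda\neq1}q_\lambda\theta_\lambda,\quad
z(C):=p_1+q_1+\rho(C|_{E_1}).
\]
The first two numbers are nonnegative. By \eqref{eq:unip}, $z(C)$ is an integer and $z(C)\geq\max\{p_1,q_1\}$. Let $x,y,z$ be the sums of these numbers over $C_1,\dots,C_n$. The congruences below are a form of the rotation number formula of \cite{BIW}.

\begin{lemma}\label{lem:identity}
The numbers $\tau/2+x$ and $\tau/2+y$ are integers, and
\begin{equation}\label{eq:identity}
m+nN=2(\tau/2+x)+2(\tau/2+y)+z.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $N+\rho(C)=2x(C)+2y(C)+z(C)$. Summing over the boundary and using \eqref{eq:formula} gives \eqref{eq:identity}. We have $\det C=e^{2\pi i(y(C)-x(C))}$ and $\prod\det C_j=1$, so $x-y\in\Z$. Thus \eqref{eq:identity} shows that $\tau/2+x\in\frac14\Z$. Modulo $\Z$, this quantity is a continuous function on the connected space $\Hom(\pi_1(\Sigma),\UU(p,q))=\UU(p,q)^{c+1}$. It is therefore constant, and it vanishes at the trivial representation.
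\end{proof}

\begin{proposition}\label{prop:stairs}
One has
\begin{equation}\label{eq:stairs}
4\lceil\tau/2\rceil-nN\leq m\leq4\lfloor\tau/2\rfloor+nN.
\end{equation}
If $\tau$ is an even integer, then $|m-2\tau|\leq L$.
\end{proposition}

\begin{proof}
By complex conjugation, it suffices to prove the lower bounds. Both integers in Lemma~\ref{lem:identity} are at least $\lceil\tau/2\rceil$, which gives \eqref{eq:stairs}.

Let $\tau$ be even. Then $x$ and $y$ are integers. Put $w:=m-2\tau+nN=2x+2y+z$. We must show that $w\geq\min\{4,nq\}$ if $np\geq2$, and that $w\geq\min\{3,q\}$ if $np=1$. This is clear if $x+y\geq2$.

If $x=y=0$, every $C_j$ is unipotent, so $w=z\geq nq$. If $(x,y)=(0,1)$, then $p_1=p$ for every $C_j$, so $w\geq2+np$. If $(x,y)=(1,0)$, every $\lambda\neq1$ with $q_\lambda>0$ is real and greater than $1$, and contributes $p_\lambda=q_\lambda$ to $x$. The sum of the $q_1$ over the boundary is then at least $nq-1$, so $w\geq nq+1$.
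\end{proof}

\subsection{Maximal Toledo invariant}

\begin{proposition}\label{prop:max}
If $\tau=pc$, then $m\geq2pc-\ell-B_d$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:KPW} and~\ref{thm:BIW}, we may assume that $d=0$, and we must show that $\rho(\phi)\geq-\ell$. Let $\Lambda_j$ be the Lagrangian attached to the fixed point of $\partial_j$ in $\partial\mathbb H^2$. It is $C_j$-invariant. Put
\[
\kappa_j:=\dim\bigl(\Lambda_j\cap\ker(C_j-I)\bigr)\leq p.
\]

We claim that $|\rho(C_j)|\leq\kappa_j$. The space $\Lambda_j$ is the sum of its intersections with the generalized eigenspaces of $C_j$. Counting dimensions shows that $\Lambda_j\cap E_\lambda$ is a Lagrangian of $E_\lambda$ whenever $|\lambda|=1$. Hence $p_\lambda=q_\lambda$, and only $E_1$ contributes to \eqref{eq:rho}. Write $C_j|_{E_1}=\exp X$. The form $\Omega(iX\cdot,\cdot)$ has radical $\ker X$ and vanishes on $\Lambda_j\cap E_1$. The absolute value of its signature is therefore at most
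\[
(2p_1-\dim\ker X)-2(p_1-\kappa_j)\leq\kappa_j.
\]

It remains to show that $\sum\kappa_j\leq\ell$. Clearly $\sum\kappa_j\leq np$. If equality holds, every $C_j$ is unipotent, so $x=0$. Lemma~\ref{lem:identity} then shows that $pc$ is even, and hence so is $np$. This settles all surfaces except the pair of pants.

For the pair of pants, where $C_1C_2C_3=I$, the argument is suggested by Strubel's coordinates \cite{Str}. Impose on $v\in\Lambda_2$ the conditions
\[
(C_1-I)v\in\Lambda_1,\qquad C_2v=v,\qquad(C_3^{-1}-I)v\in\Lambda_3.
\]
By duality, the fixed space of $C_j$ on $E/\Lambda_j$ has dimension $\kappa_j$. The $j$th condition thus has codimension at most $p-\kappa_j$. If $\sum\kappa_j>2p$, there is a solution $v\neq0$. It satisfies $C_1v=C_3^{-1}v$, so $C_1v-v\in\Lambda_1\cap\Lambda_3=0$. Then $v\in\Lambda_2\cap C_1\Lambda_2$. These two Lagrangians are attached to distinct points of the circle, so they are transverse. This is a contradiction.
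\end{proof}

\section{Building blocks}\label{sec:blocks}

\subsection{Chains of line bundles}

\begin{lemma}\label{lem:chain}
Let $e_i\in\Z$ and $\alpha_i=(\alpha_{ij})_j\in(-1,1)^n$ for $1\leq i\leq2p$, and put $\delta_i:=e_i+\sum_j\alpha_{ij}$. Suppose that $\sum_i\delta_i=0$ and that, for all $i<2p$,
\[
\delta_1+\dots+\delta_i>0,\qquad e_i-e_{i+1}\leq2g-2+\sum_j\lceil\alpha_{i+1,j}-\alpha_{ij}\rceil.
\]
Then some representation into $\UU(p,p)$ realizes the pair
\[
m=\sum_i(-1)^{i+1}\Bigl(2e_i+\sum_j\sgn\alpha_{ij}\Bigr),\qquad\tau=2\sum_{i\text{ odd}}\delta_i.
\]
Here $\sgn0=0$. If no $\alpha_{ij}$ vanishes, the representation is of elliptic type.
\end{lemma}

\begin{proof}
Given a line bundle $\mathcal L_i$ of degree $e_i$, equip $\mathcal L_i':=\mathcal L_i(\sum_j\lfloor\alpha_{ij}\rfloor P_j)$ with the weights $\alpha_{ij}-\lfloor\alpha_{ij}\rfloor$. Its parabolic degree is $\delta_i$. A strongly parabolic map $\mathcal L_i'\to\mathcal L_{i+1}'\otimes K(D)$ is a section of
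\[
\mathcal L_i^{-1}\otimes\mathcal L_{i+1}\otimes K\Bigl(\sum_j\lceil\alpha_{i+1,j}-\alpha_{ij}\rceil P_j\Bigr).
\]
These bundles have nonnegative degree. We can therefore choose the $\mathcal L_i$ successively so that each of them has a nonzero section. Let $\Phi$ be the sum of these sections, and let $V$ and $W$ be the sums of the $\mathcal L_i'$ with odd and even index, respectively.

Generically $\Phi$ is a single Jordan block. Its proper nonzero invariant subbundles are thus the tails $\bigoplus_{h>i}\mathcal L_h'$, and these have negative parabolic degree. So Theorem~\ref{thm:NAH} applies. By \eqref{eq:rho}, the number $\alpha_{ij}$ contributes $(-1)^{i+1}(\sgn\alpha_{ij}-2\alpha_{ij})$ to $\rho(\phi)$. Since $\tau=\sum_i(-1)^{i+1}\delta_i$, the formula for $m$ follows from \eqref{eq:formula}.
\end{proof}

\subsection{Rank-one blocks}

For an integer $m$ with $|m|\leq2pc$, write
\begin{equation}\label{eq:knu}
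m+2pn=4k+\nu,\qquad0\leq\nu\leq3.
\end{equation}
Put $k':=k$ if $\nu=0$, and $k':=k+1$ otherwise. Define the open interval
\[
I_p(m):=\bigl(\max\{-pc,\,2k'-2pn\},\ \min\{pc,\,2k\}\bigr).
\]
Then $I_p(-m)=-I_p(m)$. For $p=1$ we have $n-c\leq2k\leq2k'\leq n+c$. Hence $I_1(m)$ is nonempty unless $n=1$ and $\nu\neq0$, in which case both endpoints equal $2k$.

The Higgs bundles in the next lemma are those of branched hyperbolic cone metrics; compare \cite{Mon}.

\begin{lemma}\label{lem:one}
If $|m|\leq2c$ and $\tau\in I_1(m)$, then $(m,\tau)$ is realized in $\UU(1,1)$. If $\nu=0$ and $\tau\neq0$, it is realized by a representation of elliptic type.
\end{lemma}

\begin{proof}
If $\tau=0$, then $n\geq2$ and $|m|\leq2n-4=2B_1$, so a representation into $\UU(1,0)\times\UU(0,1)$ suffices. Exchanging $V$ and $W$ changes both signs. We may therefore assume that $\tau>0$.

Put $s:=k-\tau/2$ and $f:=2k-c$. Let $n':=n$ if $\nu=0$, and $n':=n-1$ otherwise. The condition $\tau\in I_1(m)$ gives $0<s<n'$ and $f<2s$. The condition $m\leq2c$ gives $f\leq n-\nu/2$. Since $f\equiv n\pmod2$, we have $f\leq n-2$ when $\nu\neq0$. We can thus choose $t_1,\dots,t_{n'}\in(0,1)$ with sum $s$ and with $t_j>1/2$ for $j\leq f$.

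If $\nu=0$, put $a=b=(t_1,\dots,t_n)$. Otherwise put
\[
a=(t_1,\dots,t_{n-2},\,t_{n-1}-\eta,\,\eta),\qquad b=(t_1,\dots,t_{n-2},\,\eta',\,t_{n-1}-\eta'),
\]
where $\eta,\eta'$ are close to zero and $\sgn\eta+\sgn\eta'=2-\nu$. In both cases $a_j+b_j>0$ for all $j$, and $a_j+b_j>1$ for $j\leq f$. Therefore
\[
2g-2+\sum_j\lceil a_j+b_j\rceil\geq c+f=2k.
\]
Apply Lemma~\ref{lem:chain} with $(e_1,e_2)=(k,-k)$ and $(\alpha_1,\alpha_2)=(-a,b)$. We have $\delta_1=-\delta_2=\tau/2>0$, and the signature is $4k-2n+\nu=m$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $g\geq1$. If $\tau$ is even, $|\tau|\leq2g-2$ and $h\in[-n,n]_\Z$, then $(2\tau+h,\tau)$ is realized in $\UU(1,1)$.
\end{lemma}

\begin{proof}
Let $n=1$. By Theorem~\ref{thm:KPW}, some representation has signature $2\tau+h$, and \eqref{eq:stairs} forces its Toledo invariant to be $\tau$. If $h=\pm1$, then $z$ is odd by \eqref{eq:identity}. The boundary holonomy $C$ then has eigenvalue $1$ and determinant $1$, so it is unipotent, with $\rho(C)=h$.

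For general $n$, start with the one-holed surface and the value $\sgn h$. Attach a sphere with $n+1$ holes carrying an abelian representation. If $h=0$, take $C,I,\dots,I$ as the new boundary holonomies. Otherwise take $|h|$ copies of the unipotent root $C^{1/|h|}$, which is conjugate to $C$, and $n-|h|$ copies of $I$. The Toledo invariant is unchanged, and the rho invariant becomes $h$.
\end{proof}

\subsection{Rank-two blocks}

\begin{lemma}\label{lem:two}
Suppose that $n$ is odd and $(g,n)\neq(0,3)$. The following pairs are realized in $\UU(2,2)$:
\begin{enumerate}
\item $(4c-4n+\nu,\tau)$ for $0\leq\nu\leq3$ and $2c-2<\tau<2c$, by a representation of elliptic type if $\nu=0$;
\item $(4c-2n,2c)$ and $(4c-2n+1,2c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $c$ is odd. Put
\[
(e_1,e_2,e_3,e_4):=\tfrac12(c+1,\,1-c,\,c-1,\,-c-1).
\]
Then $e_1-e_2=e_3-e_4=c$. Since $(g,n)\neq(0,3)$, we also have $e_2-e_3=1-c\leq2g-2$.

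(1) Put $s:=c-\tau/2\in(0,1)$. Choose $a',b\in\mathbb R^n$ very close to zero, with $a'_j,b_j>0$ for $j<n$ and $\sgn a'_n+\sgn b_n=2-\nu$. Choose $a,b'$ close to $(s/n,\dots,s/n)$ so that
\[
\sum_j(a_j+a'_j)=\sum_j(b_j+b'_j)=s.
\]
Take $(\alpha_1,\dots,\alpha_4)=(-a,b,-a',b')$. The degree conditions of Lemma~\ref{lem:chain} hold because $a_j+b_j>0$, $a_j'+b_j'>0$ and $-a'_j-b_j>-1$. The three partial sums of the $\delta_i$ are close to $\frac{c+1}2-s$, $1-s$ and $\frac{c+1}2-s$, so they are positive. The lemma gives the stated pair.

(2) Give all weights the value zero. Choose line bundles $\mathcal L_i$ of degrees $e_i$ with isomorphisms $\mathcal L_1\to\mathcal L_2\otimes K(D)$ and $\mathcal L_3\to\mathcal L_4\otimes K(D)$, and with a nonzero map $\mathcal L_2\to\mathcal L_3\otimes K$. As before, the chain is stable. Each residue has two Jordan blocks of size two. Theorem~\ref{thm:NAH} gives an irreducible $\phi$ with $\tau(\phi)=2c$ and $h_\partial(\phi)=2n$. By \eqref{eq:dim} we have $\rho(\phi)\leq-2n$. Hence all $2n$ Jordan blocks contribute $-1$, and $\sign(\phi)=4c-2n$.

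Now replace one of the two orthogonal blocks of $C_1$ by a nearby hyperbolic element of $\SU(1,1)$, and keep the other boundary classes. By Lemma~\ref{lem:sub}, a representation $\phi'$ near $\phi$ has these classes. Then $\rho(\phi')=-2n+1$. By \eqref{eq:formula}, $2\tau(\phi')$ is an integer, so $\tau(\phi')=2c$ by continuity.
\end{proof}

\subsection{Adding a negative line}

For $n\geq2$, adding a character shifts the signature by at most $n-2$. A nonsplit extension does better. We make it stable by moving the weights, as in the wall-crossing constructions of \cite{BH}.

\begin{lemma}\label{lem:ext}
Suppose that $(m,\tau)$ is realized in $\UU(p,q)$ by a representation of elliptic type, and that $m>-Nc$. Then $(m-h,\tau)$ is realized in $\UU(p,q+1)$ for $1\leq h\leq n$. For $h=n$, it is realized by a representation of elliptic type.
\end{lemma}

\begin{proof}
By additivity, some stable summand satisfies the same strict inequality with its own rank. We may thus assume that the representation comes from a single stable bundle $\mathcal F=V\oplus W$. Formulas \eqref{eq:formula} and \eqref{eq:rho} give
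\[
m=2(\deg V-\deg W)+n(p-q).
\]
Consider the complex $\mathcal C^\bullet=[W\xrightarrow{\beta}V\otimes K(D)]$ in degrees zero and one. By Riemann--Roch,
\[
-\chi(\mathcal C^\bullet)=\deg V-\deg W+pc+(q-p)(g-1)=\tfrac12(m+Nc)>0.
\]
Choose a nonzero class in $\mathbb H^1(\mathcal C^\bullet)$. It defines an extension $0\to W\to W'\to\mathcal O\to0$ and a map $\beta'\colon W'\to V\otimes K(D)$ extending $\beta$, such that no splitting $\mathcal O\to W'$ is annihilated by $\beta'$. Keep $\gamma$ unchanged. At each $P_j$, extend the flag of $W$ by the whole fiber of $W'$, and give the new step weight zero. All old weights are positive, so $\mathcal F'=V\oplus W'$ is strongly parabolic. It is a nonsplit extension of $(\mathcal O,0)$ by $\mathcal F$.

Let $S\subset\mathcal F'$ be a proper nonzero invariant subbundle. Then $\pardeg(S\cap\mathcal F)\leq0$, with equality only if $S\cap\mathcal F$ is $0$ or $\mathcal F$. The quotient $S/(S\cap\mathcal F)$ maps injectively and parabolically to $\mathcal O$. Its parabolic degree is therefore nonpositive, and vanishes only if the quotient is zero or the map is an isomorphism. Since the extension does not split, $\pardeg S<0$ unless $S=\mathcal F$. Parabolic degrees of subbundles lie in finitely many cosets of $\Z$, so these negative degrees are bounded away from zero.

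Raise the new weight to a small $\epsilon>0$ at $P_1,\dots,P_h$, and lower all weights of $W$ at $P_1$ by $h\epsilon/q$. The Higgs field remains strongly parabolic, and the total degree remains zero. Now $\pardeg\mathcal F=-h\epsilon$, and the other degrees stay negative. Hence $\mathcal F'$ is stable. The bundle $V$ has not changed, so neither has $\tau$. By \eqref{eq:rho}, the rho invariant changes by $-2h\epsilon-h(1-2\epsilon)=-h$.
\end{proof}

\section{Realization of all pairs}\label{sec:realization}

\subsection{The balanced case}

\begin{proposition}\label{prop:balanced}
If $|m|\leq2pc$ and $\tau\in I_p(m)$, then $(m,\tau)$ is realized in $\UU(p,p)$. If $\nu=0$ in \eqref{eq:knu} and $\tau\neq0$, it is realized by a representation of elliptic type.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one}, we may assume that $p\geq2$. Since $2n\pm2c$ are multiples of $4$, there are an integer $l$ and a decomposition $m=m_1+\dots+m_p$ such that
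\[
|m_i|\leq2c,\qquad4l\leq m_i+2n\leq4l+4,
\]
and at most one $m_i+2n$ is not a multiple of $4$. Write $m_i+2n=4k_i+\nu_i$ with $0\leq\nu_i\leq3$. Then $k_i\in\{l,l+1\}$ and $\sum k_i=k$. Let $b$ be the number of indices with $k_i=l+1$.

Take direct sums of the blocks of Lemma~\ref{lem:one}. If $n=1$ and $\nu_i\neq0$, use instead the block of Lemma~\ref{lem:even}, whose Toledo invariant is $2k_i$. This realizes signature $m$ with every Toledo invariant in a nonempty open interval $J$, whose right endpoint is $\sum_i\min\{c,2k_i\}$. We shall extend $J$ to the right as far as $\min\{pc,2k\}$. The same argument for $-m=\sum(-m_i)$, followed by the exchange of $V$ and $W$, extends $J$ to the left endpoint of $I_p(m)$.

The right endpoint of $J$ is already $\min\{pc,2k\}$ unless $0<b<p$ and $c=2l+1$. In that case $n$ is odd. Moreover, $\Sigma$ is not a pair of pants, for there $c=1$ and all $k_i\geq1$. Form $\min\{b,p-b\}$ disjoint pairs of indices, each containing one index with $k_i=l$ and one with $k_i=l+1$. The signature of such a pair is $4c-4n+\nu'$ with $0\leq\nu'\leq3$, and its direct sums cover a nonempty open interval with right endpoint $2c-1$. Lemma~\ref{lem:two}(1) extends this interval to $2c$. The right endpoint for the whole sum becomes
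\[
pc-(p-b)+\min\{b,p-b\}=\min\{pc,\,p(c-1)+2b\}=\min\{pc,2k\}.
\]

Finally, let $\nu=0$ and $\tau\neq0$. The Toledo invariant of each summand used above can vary in an open interval. We can therefore make all of them nonzero while keeping their sum. All summands are then of elliptic type.
\end{proof}

\subsection{The unbalanced case}

Let $k_-$ be the largest integer less than $\tau/2$, and let $k_+$ be the smallest integer greater than $\tau/2$.

\begin{proposition}\label{prop:general}
Let $|\tau|<pc$, and assume that $\tau\notin2\Z$ or $np\geq2$. Then
\[
[-M,M]\cap[4k_+-nN,\;4k_-+nN]_\Z\subset\mathscr S(\tau).
\]
\end{proposition}

\begin{proof}
If $\tau=0$, representations into $\UU(p,0)\times\UU(0,q)$ give all $m$ with $|m|\leq B_p+B_q$. This bound equals $nN-4$ if $g\geq1$, and $M$ if $g=0$. Assume from now on that $\tau\neq0$, and put
\[
m_0:=\max\{-2pc,\,4k_+-2pn\},\qquad m^0:=\min\{2pc,\,4k_-+2pn\}.
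\]
By hypothesis $k_+-k_-\leq np$. Also $p(c+n)/2$ is an integer greater than $|\tau|/2$, so it bounds $k_+$ and $-k_-$ from above. It follows that $m_0\leq m^0$. An integer $m$ with $|m|\leq2pc$ lies in $[m_0,m^0]$ exactly when $\tau\in I_p(m)$. Proposition~\ref{prop:balanced} realizes all these values, and realizes $m_0$ by a representation of elliptic type. We add trivial negative lines whenever the rank is too small.

By complex conjugation, it remains only to treat the values below $m_0$. If $m_0=-2pc$, adding representations into $\UU(0,d)$ gives all values down to $-M$. Otherwise $4k_+-nN=m_0-nd$, and we apply Lemma~\ref{lem:ext} repeatedly. After $j$ steps, we have realized all of $[m_0-jn,m_0]_\Z$ in $\UU(p,p+j)$, and the left endpoint by a representation of elliptic type. If $d$ steps are possible, we are done.

Suppose that the process stops at some $j<d$. Then $m_0-jn\leq-(2p+j)c$. Since $m_0>-2pc$, this forces $c<n$, that is, $g=0$. Adding representations into $\UU(0,d-j)$ now gives all values down to $-(2p+j)c-(d-j)c=-M$.
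\end{proof}

\subsection{Maximal Toledo invariant}

\begin{proposition}\label{prop:maxreal}
One has $[2pc-\ell-B_d,M]_\Z\subset\mathscr S(pc)$.
\end{proposition}

\begin{proof}
Take a complete hyperbolic structure with $h$ cusps and $n-h$ funnels. Lift its holonomy to $\SU(1,1)$, and arrange that $\tau=c$. The signs of any $n-1$ boundary traces can be chosen freely, so for $h<n$ all cusp holonomies can be made unipotent. The same holds for $h=n$ if $n$ is even. Indeed, if only the last holonomy had eigenvalue $-1$, we would have $x=1/2$, contrary to Lemma~\ref{lem:identity}. The unipotent cusp holonomies are conjugate to each other, so they have a common rho invariant $\pm1$. It is $-1$, because the signature is at most $2c$.

Thus in $\UU(1,1)$, with $\tau=c$, the rho invariant takes every value in $[-2\lfloor n/2\rfloor,0]_\Z$. If $n$ is even or $(g,n)=(0,3)$, sums of $p$ such blocks give every value in $[-\ell,0]_\Z$. Otherwise, sums of two blocks and Lemma~\ref{lem:two}(2) give every value in $[-2n,0]_\Z$ in $\UU(2,2)$, with $\tau=2c$. Taking $\lfloor p/2\rfloor$ of these, and one rank-one block if $p$ is odd, again gives $[-\ell,0]_\Z$. Finally, add representations into $\UU(0,d)$.
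\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusions ``$\subset$'' follow from Theorem~\ref{thm:KPW} and Propositions~\ref{prop:stairs} and~\ref{prop:max}. Propositions~\ref{prop:general} and~\ref{prop:maxreal} give the reverse inclusions in (1) and (3). They also give the values with $|m-2\tau|\leq nN-4$ in (2), when $np\geq2$. It remains to treat even $\tau$ when $np=1$ or $nq\leq3$.

If $np=1$, then $g\geq1$ and $|\tau|\leq2g-2$. Lemma~\ref{lem:even} and representations into $\UU(0,d)$ give all $m$ with $|m-2\tau|\leq1+B_d=L$.

If $np\geq2$ and $nq\leq3$, then $L=np$, and $(n,p,q)$ is one of
\[
(1,2,2),\quad(1,2,3),\quad(1,3,3),\quad(2,1,1),\quad(3,1,1).
\]
The second case has the same $L$ and $M$ as the first, and follows from it by adding a trivial line. So assume that $p=q$. In genus zero only the last case occurs. There $\tau=0$ and $M=2=nN-4$, so nothing is missing. For $g\geq1$, sums of the blocks of Lemma~\ref{lem:even} give all required pairs with $|\tau|\leq p(2g-2)$.

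The only remaining possibility is $np=3$ and $\tau=\pm(pc-1)$. By symmetry take the plus sign. The bound $m\leq M$ says that $m-2\tau\leq2$, so only $m=2\tau-3$ is missing. For $(1,3,3)$, add the pair $(4c-2,2c)$ of Lemma~\ref{lem:two} to the pair $(2c-3,c-1)$ of Lemma~\ref{lem:even}. For $(3,1,1)$, take a hyperbolic surface of genus $g$ with two unipotent cusps, as in Proposition~\ref{prop:maxreal}. It has Toledo invariant $c-1$ and rho invariant $-2$. Split one cusp holonomy into two square roots, as in Lemma~\ref{lem:even}. The rho invariant becomes $-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $g\geq1$, we have $M=2p(2g-2)+nN-\delta$ with $\delta=\min\{2,nd\}$. Moreover, $nN-4\leq L<nN-\delta$ and $\ell\leq pc$. Theorem~\ref{thm:main} now shows that $\max\mathscr S(\tau)=M$ exactly when $\tau>p(2g-2)$. This proves (1).

In (2) we have $nN\leq M$, so $nN\in\mathscr S(\tau)$. By \eqref{eq:stairs}, a representation into $\UU(p,p)\times\UU(d)$ with this Toledo invariant has signature at most $2pn+B_d<nN$.
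\end{proof}

\section{Lattices and Zariski dense representations}\label{sec:dense}

\subsection{Schottky families}

Put $G=\SU(p,q)$ and $r=c+1$. Cut the interior of $\Sigma$ along $r$ arcs between punctures into an ideal polygon with $2r$ sides. The side pairings $\gamma_1,\dots,\gamma_r$ freely generate $\pi_1(\Sigma)$.

Fix a Witt decomposition $E=F_+\oplus E_0\oplus F_-$, where $F_\pm$ are isotropic of dimension $p$. Let $A_t\in G$ act on the three summands by $t$, $1$ and $t^{-1}$. For $\zeta=(u_i,v_i)_i\in G^{2r}$ and $t>0$, define
\[
\phi_{\zeta,t}(\gamma_i):=u_iA_tv_i^{-1},\qquad F_{\gamma_i}:=u_iF_+,\qquad F_{\gamma_i^{-1}}:=v_iF_-.
\]
Call $\zeta$ \emph{transverse} if $\Omega$ pairs any two of these $2r$ subspaces nondegenerately. This is an open condition.

\begin{lemma}\label{lem:schottky}
Let $w$ be a cyclically reduced word of length $l\geq1$. The following statements hold for large $t$, locally uniformly in transverse $\zeta$. The representation $\phi_{\zeta,t}$ is injective. The matrix $\phi_{\zeta,t}(w)$ has exactly $d$ eigenvalues $\mu_1,\dots,\mu_d$ on the unit circle, and
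\begin{equation}\label{eq:det}
|\det(\phi_{\zeta,t}(w)-I)|\asymp t^{pl}\prod_i|\mu_i-1|.
\end{equation}
Moreover, $t^{-pl}\det(\phi_{\zeta,t}(w)-I)$ converges locally uniformly to a function $\Delta_w(\zeta)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For each letter $s$, the operator $t^{-p}\bigwedge^p\phi_{\zeta,t}(s)$ converges to a rank-one operator $R_s$ with image $\bigwedge^pF_s$. Transversality means that $R_sR_{s'}\neq0$ whenever $s'\neq s^{-1}$. Injectivity follows from the ping-pong argument \cite{Tit} on $\mathbb P(\bigwedge^pE)$.

The operator $t^{-pl}\bigwedge^p\phi_{\zeta,t}(w)$ converges to a rank-one operator with nonzero trace. Since $\|\phi_{\zeta,t}(w)\|=O(t^l)$, the $p$ largest eigenvalues of $\phi_{\zeta,t}(w)$ all have modulus comparable to $t^l$. Together with their mirror images $1/\bar\lambda$, they account for a subspace of signature $(p,p)$. Its orthogonal complement is definite. This gives the $\mu_i$ and \eqref{eq:det}.

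The determinant is a Laurent polynomial in $t$ with coefficients continuous in $\zeta$. By \eqref{eq:det}, its degree is at most $pl$ for transverse $\zeta$. The last assertion follows.
\end{proof}

Call a transverse $\zeta$ \emph{good} if $\Delta_w(\zeta)\neq0$ for the cyclic reduction $w$ of each $\partial_j$. A good $\zeta$ has a connected neighborhood $O$ such that $h_\partial(\phi_{\zeta',t})=0$ on $O\times[t_0,\infty)$ for some $t_0$. The signature is constant on this set. We denote its value by $m(\zeta)$.

\begin{proposition}\label{prop:good}
Every $m\in[-M,M]_\Z$ with $m\equiv nN\pmod2$ equals $m(\zeta)$ for some good $\zeta$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p=q=1$.} Every transverse $\zeta$ is good. For large $t$ the boundary holonomies are hyperbolic, so the signature is $2\tau$. Attach to each ideal vertex of the polygon the attracting fixed point of the positive generator of its stabilizer. Up to an overall sign, $2\tau$ is the sum of the orientations $\pm1$ of the resulting triples in $\partial\mathbb H^2$, taken over an ideal triangulation. This is the rank-one case of the formula for the Toledo number of a framed local system in \cite{AGRW}.

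The generator attached to a vertex is a cyclically reduced word beginning with the letter $s$ of the following side. Its attracting point therefore tends to $F_s$. Let $\xi_1,\dots,\xi_{2r}$ be the points $F_s$, listed in the order of the sides. They are arbitrary distinct points of the circle. Taking $\xi_1=\infty$, we see that the orientations of the $2c$ triples $(\xi_1,\xi_i,\xi_{i+1})$, $1<i<2r$, can be prescribed freely. Hence $m(\zeta)$ takes every even value in $[-2c,2c]$.

\smallskip
\emph{Step 2: $(n,d)\neq(1,1)$.} Every integer in $[-B_d,B_d]$ congruent to $nd$ modulo $2$ is the signature of a representation $\sigma$ into $\UU(0,d)$ with $h_\partial(\sigma)=0$. This is trivial if $d=0$. If $g=0$, use sums of characters with all boundary values equal to $e^{2\pi ik/n}$, where $0<k<n$; such a character has signature $2k-n$. If $g\geq1$, take all $C_j=e^{2\pi ik/(nd)}I$, where $0<k<nd$. Their product lies in $\SU(d)$, so it is a commutator, and the signature is $2k-nd$.

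Choose a unitary character $\omega$ of the free group $\pi_1(\Sigma)$ with $\omega^2\det\sigma=1$. Let $\psi_{1,t},\dots,\psi_{p,t}$ be families from Step~1. Then
\[
\omega\psi_{1,t}\oplus\psi_{2,t}\oplus\dots\oplus\psi_{p,t}\oplus\sigma
\]
has the form $\phi_{\zeta,t}$ with $\zeta$ transverse. By \eqref{eq:det}, $\zeta$ is good. Twisting by $\omega$ does not change the signature of the first summand, whose boundary eigenvalues lie off the unit circle. These sums give all the required values.

\smallskip
\emph{Step 3: $n=d=1$.} Now $m$ is odd. After splitting off $p-1$ families from Step~1, we may assume that $G=\SU(1,2)$ and $|m|<2c$. The isotropic lines form a $3$-sphere, and distinct ones are transverse. The set of transverse $\zeta$ is therefore connected. Step~1 provides two points of it with $\tau(\phi_{\zeta,t})=\pm c$ for large $t$. Join them by a path.

For each large $t$, there is a point $\zeta_t$ on the path with $\tau(\phi_{\zeta_t,t})=m/2$. The boundary holonomy has a single unit eigenvalue $\mu$, so its rho invariant lies in $(-1,1)$. By \eqref{eq:formula} it is an integer. It is thus zero, the signature is $m$, and $\mu=\pm1$. If $\mu=1$, then $z=1$, and \eqref{eq:identity} makes $m$ even. Hence $\mu=-1$. By Lemma~\ref{lem:schottky}, any limit point $\zeta$ of the $\zeta_t$ is good, and $m(\zeta)=m$.
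\end{proof}

\subsection{Realization in a lattice}

We find lattice points by mixing, a method familiar from \cite{EM}.

\begin{proof}[Proof of Theorem~\ref{thm:dense}(1)]
By Proposition~\ref{prop:good}, there is a nonempty open set $O\subset G^{2r}$ such that $\phi_{\zeta,t}$ is injective and has signature $m$ for all $\zeta\in O$ and $t\geq t_0$.

The group $G$ has a dense subgroup on two generators, and its adjoint representation is absolutely irreducible. Hence there are $(\dim G)^2$ words whose adjoint images form a basis of $\operatorname{End}(\mathfrak g)$ for some representation. Their determinant is a nonzero polynomial $f$ on $G^r$. An injective representation with $f\neq0$ is Zariski dense, because the Lie algebra of its Zariski closure is a nonzero invariant subspace of $\mathfrak g$.

The function $f(\phi_{\zeta,t})$ is a Laurent polynomial in $t$. Its leading coefficient is a nonzero real-analytic function of $\zeta\in G^{2r}$. After shrinking $O$ and increasing $t_0$, we may therefore assume that $f(\phi_{\zeta,t})\neq0$ on $O\times[t_0,\infty)$, and that $O=\prod_i(O_i\times O_i')$.

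By the Howe--Moore theorem \cite{HM}, right translation by $A_t$ is mixing on $\Gamma\backslash G$. Thus $\Gamma O_iA_t$ meets $\Gamma O_i'$ for all large $t$. Equivalently, there are $u_i\in O_i$ and $v_i\in O_i'$ with $u_iA_tv_i^{-1}\in\Gamma$. Choosing one $t$ for all $i$ gives the required homomorphism.
\end{proof}

\subsection{The other parity}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(2)]
For $n=d=1$, no irreducible representation has signature $\pm M$, by \cite[Corollary~5.27]{KPW3}. For $g=n=p=q=1$, odd signature forces the commutator of the two generators to be unipotent, as in Lemma~\ref{lem:even}. Its trace is then $2$, so the representation is reducible. Both exceptions are therefore necessary.

By part (1), it remains to treat $m\not\equiv nN\pmod2$. For the pair of pants and $p=q=1$, the values $\pm1$ are realized by the Fuchsian groups of Proposition~\ref{prop:maxreal}. We may thus assume that $N\geq3$ or $r\geq3$. Outside the first exception, $m-1$ and $m+1$ both lie in $[-M,M]$. By part (1), they are signatures of Zariski dense representations with $h_\partial=0$.

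A proper real algebraic subgroup of $G$ is reductive or lies in a proper parabolic subgroup. Subgroups $H$ of these two kinds form countably many conjugacy classes. The representations conjugate into $H$ form the image of $G\times_HH^r$, which has codimension at least $(r-1)\operatorname{codim}H$ in $G^r$. This number is at least $2$, because a simple Lie group with a subgroup of codimension one is locally isomorphic to $\SU(1,1)$.

In $G^n$, the condition $\sum_j\dim\ker(C_j-I)\geq2$ also has codimension at least $2$. Indeed, it requires either that two of the $C_j$ have eigenvalue $1$, or that one of them be non-regular. By Lemma~\ref{lem:sub}, the condition $h_\partial\geq2$ has codimension at least $2$ among irreducible representations.

By transversality, our two representations can be joined by a path of Zariski dense representations with $h_\partial\leq1$. Along this path, the spaces $H^1(\Sigma,\partial\Sigma;\mathcal E_\phi)$ form a vector bundle, carrying a continuous Hermitian form of nullity at most one. The signature goes from $m-1$ to $m+1$, so one of the ordered eigenvalues of the form goes from negative to positive. At a point where it vanishes, it is the only zero eigenvalue, and the signature there is $m$.
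\end{proof}

\end{document}
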